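# On desingularizations of module varieties for tame algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the intermediate extension functor of an idempotent sends all modules to rigid modules, a question left open by Crawley-Boevey and Sauter. It forces finite representation type. For every tame algebra we nevertheless obtain explicit desingularizations, in any characteristic, of the components of the varieties of modules with given top, and of the components of the module varieties of the algebra modulo its socle.

## 1. Introduction

Let $K$ be an algebraically closed field and $A$ a finite-dimensional $K$-algebra with radical $J$. Modules are finite-dimensional left modules, and $D=\operatorname{Hom}_K(-,K)$. A *desingularization* is a projective birational morphism from a smooth variety.

For $A$ of finite representation type, Crawley-Boevey and Sauter [CBS] desingularized quiver Grassmannians and orbit closures, extending work of Cerulli Irelli, Feigin and Reineke [CIFR]. Pressland and Sauter [PS] treated modules which generate only finitely many indecomposables. Wild algebras produce all projective varieties (see §6.3), so the natural range for explicit constructions is the class of tame algebras.

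The method of [CBS] starts from an algebra $B$ with an idempotent $e$ such that $A=eBe$, and uses the rigidity of the modules
$$c(X)=\operatorname{Im}\big(Be\otimes_AX\to\operatorname{Hom}_A(eB,X)\big).$$
The authors remark that they do not know when this rigidity holds in general. Choose generators $b_1,\dots,b_s$ of the right $A$-module $Be$, and put
$$C=\operatorname{coker}\big(eB\to A^s,\ x\mapsto(xb_1,\dots,xb_s)\big).$$

**Theorem 1.1.** *Let $B$ be a finite-dimensional algebra, $e$ an idempotent and $A=eBe$. The functor $e$ identifies $\operatorname{Ext}^1_B(c(X),c(Y))$ with the subgroup of $\operatorname{Ext}^1_A(X,Y)$ formed by the extensions on which $\operatorname{Hom}_A(C,-)$ is exact. In particular, $c$ sends all modules to rigid modules if and only if every indecomposable $A$-module is a summand of $A\oplus C$.*

So beyond finite type one cannot work with the whole module category. We use the category of radicals instead. Call $A$ *radical-finite* if only finitely many indecomposables, up to isomorphism, are quotients of finite direct sums of copies of $J$. We quote the following result from a recent preprint. It is our only use of tameness.

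**Theorem** (Chen, Chen, Wen and Xia [CCWX, §5]). *Every tame algebra is radical-finite.*

For a projective module $P$, let $\operatorname{Gr}^P(d)$ be the projective variety of submodules $U\subseteq JP$ with $\dim P/U=d$. This is the variety of Bongartz and Huisgen-Zimmermann [BHZ] parameterizing the modules with top $P/JP$.

**Theorem 1.2.** *Let $A$ be radical-finite, for example tame. Each irreducible component of $\operatorname{Gr}^P(d)$ is the closure of a set*
$$\{U: JP/U\cong R\}$$
*for some module $R$. Every such closure is desingularized by the variety $Y(JP,R)$ of §4.*

Let $\mathfrak s=\{a\in A: aJ=0\}$ be the right socle, and $\bar A=A/\mathfrak s$. Write $\operatorname{R}_A(d)$ for the variety of $A$-module structures on $K^d$.

**Theorem 1.3.** *Let $A$ be radical-finite, for example tame. Every irreducible component of $\operatorname{R}_{\bar A}(d)$ is desingularized by one of the varieties $V_R$ of §5. If $A$ is also self-injective, this covers every component of $\operatorname{R}_A(d)$ whose general module has no non-zero projective summand.*

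The last statement applies, for instance, to all tame blocks of finite groups. Passing to the opposite of a tame algebra gives versions for modules with given socle and for the left socle.

These results fall short of the natural goal. We do not desingularize all orbit closures or all quiver Grassmannians of a tame algebra, nor all components of $\operatorname{R}_A(d)$; the obstacle is explained in §6.4. Moreover, the existence of a desingularization in Theorem 1.2 can also be deduced by combining [PS] with [CCWX]. We give a direct construction, which is always irreducible and is covered by open subsets of vector spaces. Its charts are modelled on the exact sequences of Riedtmann and Zwara [Z].

## 2. Recollements

In this section we prove Theorem 1.1. We use the following facts from [CBS, §2].

- The functor $c$ is fully faithful and preserves monomorphisms and epimorphisms, and $ec\cong\operatorname{id}$.
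- Its essential image consists of the bistable modules. These form the intersection of a torsion class and a torsion-free class, so they are closed under extensions.

The extensions appearing in the theorem are those of the relative homology of Auslander and Solberg [AS].

**Lemma 2.1.** *For every $A$-module $X$ there is an exact sequence*
$$0\to\operatorname{Hom}_A(C,X)\to X^s\to c(X)\to0.$$

*Proof.* Applying $\operatorname{Hom}_A(-,X)$ to the map defining $C$ gives
$$X^s\to\operatorname{Hom}_A(eB,X),\qquad (m_i)\mapsto\Big(x\mapsto\sum_i xb_im_i\Big),$$
with kernel $\operatorname{Hom}_A(C,X)$. This map is the surjection $X^s\to Be\otimes_AX$, $(m_i)\mapsto\sum b_i\otimes m_i$, followed by the map defining $c(X)$. ∎

*Proof of Theorem 1.1.* The middle term of an extension of $c(X)$ by $c(Y)$ is bistable. Since $c$ is fully faithful, the extension is isomorphic to $c(\eta)$, where
$$\eta\colon\ 0\to Y\to E\to X\to0$$
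is its image under $e$. If $\eta$ splits, so does $c(\eta)$. Thus $e$ embeds $\operatorname{Ext}^1_B(c(X),c(Y))$ in $\operatorname{Ext}^1_A(X,Y)$, and its image consists of the $\eta$ for which $c(\eta)$ is exact.

As $c$ preserves monomorphisms and epimorphisms, $c(\eta)$ is exact precisely when
$$\dim c(E)=\dim c(X)+\dim c(Y).$$
By Lemma 2.1 this holds precisely when $\dim\operatorname{Hom}_A(C,-)$ is additive on $\eta$, that is, when $\operatorname{Hom}_A(C,\eta)$ is exact.

If $X\in\operatorname{add}(A\oplus C)$, any such $\eta$ splits. If $X$ is indecomposable and not in $\operatorname{add}(A\oplus C)$, then $\operatorname{Hom}_A(C,-)$ is exact on the Auslander–Reiten sequence ending in $X$. In that case $c(X\oplus\tau X)$ is not rigid. ∎

## 3. Categories closed under quotients

Let $\mathcal R$ be a full subcategory of $A$-mod which is closed under finite direct sums and quotients, contains the simple modules, and has finitely many indecomposables $G_1,\dots,G_m$. Put
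$$G=\bigoplus G_i,\qquad \Gamma=\operatorname{End}_A(G)^{op},\qquad H=\operatorname{Hom}_A(G,-).$$
Then $H$ is an equivalence from $\mathcal R$ to the projective $\Gamma$-modules. The first part of the next lemma is a standard argument going back to Auslander.

**Lemma 3.1.**

1. *The module $H(X)$ is projective for every $A$-module $X$, and $\Gamma$ has global dimension at most 2.*
2. *If $H(f)$ is injective, so is $f$.*
3. *If $R,R'\in\mathcal R$ and $H(R),H(R')$ have the same dimension vector, then $R\cong R'$.*
4. *Let $R\in\mathcal R$, and let $F$ be a submodule of a projective $\Gamma$-module with $\underline{\dim}\,F=\underline{\dim}\,H(R)$. Then there are $Z\in\mathcal R$ and an injective map $f\colon Z\to Z\oplus R$ with $F\cong\operatorname{coker}H(f)$.*

*Proof.* (1) Let $X'$ be the sum of the images of all maps $G\to X$. Then $X'\in\mathcal R$ and $H(X)=H(X')$, so $H(X)$ is projective. A map between projective $\Gamma$-modules has the form $H(f)$, and its kernel $H(\ker f)$ is therefore projective.

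(2) We have $H(\ker f)=0$, and $\mathcal R$ contains all simple modules.

(3) By (1) the Cartan matrix of $\Gamma$ is invertible, so projective modules are determined by their dimension vectors.

(4) By (1) there is a resolution $0\to H(Z)\to H(Z')\to F\to0$ with $Z,Z'\in\mathcal R$. Now $Z'\cong Z\oplus R$ by (3), and the map $Z\to Z'$ is injective by (2). ∎

## 4. Desingularizations of quiver Grassmannians

Fix $W\in\mathcal R$ and a quotient $R$ of $W$. Let $\mathbf{Gr}$ be the projective scheme of quotient modules of $W$ of dimension $\dim R$, and let $\mathcal S_{[R]}$ be the set of quotients isomorphic to $R$.

By Lemma 3.1(3), $\mathcal S_{[R]}$ is defined by the equality $\underline{\dim}\,H(Q)=\underline{\dim}\,H(R)$. It is thus locally closed, and we give it the reduced structure. It is irreducible, being the image of the variety of surjections $W\to R$.

**Definition 4.1.** Let $Y=Y(W,R)$ be the scheme whose points over a commutative $K$-algebra $O$ are the following pairs $(\pi,F)$. The map $\pi\colon W\otimes O\to Q$ is a point of $\mathbf{Gr}$, and $F=\bigoplus F_i$, where $F_i$ is an $O$-module summand of $\operatorname{Hom}_K(G_i,Q)$ of rank $\dim\operatorname{Hom}_A(G_i,R)$. We require that

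- (a) $F$ consists of $A$-linear maps and is closed under precomposition with $\operatorname{End}_A(G)$;
- (b) $F$ contains $\pi u$ for every $u\in\operatorname{Hom}_A(G,W)$.

These are closed conditions in a product of Grassmann bundles over $\mathbf{Gr}$, so $Y$ is projective. The group $\operatorname{Aut}(W)$ acts on $Y$, compatibly with its action on $\mathbf{Gr}$.

### Charts

Given $Z\in\mathcal R$, put $Z'=Z\oplus R$. Let
$$U_Z\subseteq\operatorname{Hom}_A(Z,Z')\times\operatorname{Hom}_A(W,Z')$$
be the open set of pairs $(f,g)$ such that $f$ is injective and $\operatorname{Im}f+\operatorname{Im}g=Z'$.

On $U_Z$ the cokernels $Q=\operatorname{coker}f$ and $F=\operatorname{coker}H(f)$ are vector bundles, and $g$ induces a surjection $\pi\colon W\to Q$. By left exactness of $H$, the natural map $F\to\operatorname{Hom}_K(G,Q)$ is injective on each fibre. Conditions (a) and (b) hold, so we obtain a morphism
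$$\psi_Z\colon U_Z\to Y.$$

**Lemma 4.2.** *Let $O$ be the local ring of $Y$ at a closed point. For some $Z$, the canonical map $\operatorname{Spec}O\to Y$ factors through $\psi_Z$.*

*Proof.* Let $(\pi,F)$ be the corresponding $O$-point, and indicate reduction modulo the maximal ideal by a subscript $0$. Since $F_0\subseteq H(Q_0)$, Lemma 3.1 gives a resolution
$$0\to H(Z)\to H(Z')\to F_0\to0,\qquad Z'=Z\oplus R.$$

Lift its second map to $p\colon H(Z')\otimes O\to F$. This is surjective by Nakayama's lemma. As $F$ is $O$-free, $\ker p$ is $O$-free with reduction $H(Z)$. Lifting again gives an isomorphism $H(Z)\otimes O\cong\ker p$. The resulting map $H(Z)\otimes O\to H(Z')\otimes O$ comes from an element
$$f\in\operatorname{Hom}_A(Z,Z')\otimes O,$$
and $f_0$ is injective.

By (b), the map $H(\pi)$ sends $H(W)\otimes O$ into $F$. It lifts through $p$, because $H(W)$ is projective. This gives
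$$g\in\operatorname{Hom}_A(W,Z')\otimes O.$$

By Yoneda's lemma, the composite of $p$ with the inclusion $F\subseteq\operatorname{Hom}_A(G,Q)$ is induced by a map $q\colon Z'\otimes O\to Q$. It satisfies $qf=0$ and $qg=\pi$, so it induces a surjection $\operatorname{coker}f\to Q$. Both modules are $O$-free of rank $\dim R$, so this is an isomorphism. Hence $(f,g)\in U_Z(O)$ and $\psi_Z(f,g)=(\pi,F)$. ∎

**Theorem 4.3.** *The scheme $Y$ is smooth and irreducible. The projection $Y\to\mathbf{Gr}$ has image $\overline{\mathcal S_{[R]}}$ and restricts to an isomorphism from a dense open subscheme onto $\mathcal S_{[R]}$.*

*Proof.* Let $\Lambda'\to\Lambda$ be a surjection of finite-dimensional local commutative algebras. By Lemma 4.2, any $\Lambda$-point of $Y$ comes from a $\Lambda$-point of some $U_Z$. That point lifts to $\Lambda'$, since $U_Z$ is open in a vector space. Thus $Y$ is smooth.

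Let $Y^\circ$ be the set of points with $Q\cong R$. At such a point $F=H(Q)$ by dimensions. Therefore $Y^\circ$ is the image of the variety of surjections $W\to R$, and is irreducible.

The split monomorphisms form a non-empty open subset of $\operatorname{Hom}_A(Z,Z\oplus R)$. Hence $\psi_Z^{-1}(Y^\circ)$ is dense in $U_Z$. The images of the $\psi_Z$ cover $Y$, so $Y^\circ$ is dense. It follows that $Y$ is irreducible. Since $Y$ is projective, its image is $\overline{\mathcal S_{[R]}}$. In particular $Y^\circ$ is open.

On the reduced variety $\mathcal S_{[R]}$ the spaces $H(Q)$ have constant dimension, so they form a subbundle. This defines a section of $Y^\circ\to\mathcal S_{[R]}$. The section is a surjective closed immersion into a reduced scheme, hence an isomorphism. ∎

## 5. Tame algebras

Let $A$ be radical-finite. Let $\mathcal R$ consist of the modules $X\oplus S$, where $X$ is a quotient of a finite direct sum of copies of $J$ and $S$ is semisimple. Any quotient of $X\oplus S$ is the direct sum of the image of $X$ and a semisimple module. So $\mathcal R$ satisfies the assumptions of §3. It contains $JM$ for every module $M$.

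### Modules with given top

*Proof of Theorem 1.2.* The variety $\operatorname{Gr}^P(d)$ is a Grassmannian of quotients of $W=JP\in\mathcal R$. It is a finite union of the irreducible sets $\mathcal S_{[R]}$, so each component is the closure of one of them. Apply Theorem 4.3. ∎

### Modules annihilated by the socle

**Lemma 5.1.** *The injective $\bar A$-module $D\bar A$ belongs to $\mathcal R$.*

*Proof.* The subspace $J\cdot DA$ is spanned by the functionals $b\mapsto\varphi(ba)$ with $a\in J$ and $\varphi\in DA$. Its annihilator in $A$ is $\{b:bJ=0\}=\mathfrak s$. Hence $D\bar A=J\cdot DA$. ∎

Let $\mathbf R$ be the scheme of $\bar A$-module structures on $K^d$, and put
$$I=\operatorname{Hom}_K(\bar A,K^d)\cong(D\bar A)^d\in\mathcal R.$$
Each point $X$ of $\mathbf R$ has an embedding
$$s_X\colon X\to I,\qquad x\mapsto(b\mapsto bx).$$
This gives a morphism $s\colon\mathbf R\to\mathbf{Gr}$, where $\mathbf{Gr}$ now parameterizes the quotients of $I$ by $d$-dimensional submodules. The next lemma is a form of the usual comparison between module varieties and Grassmannians; compare [BHZ].

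**Lemma 5.2.** *The morphism $\operatorname{Aut}(I)\times\mathbf R\to\mathbf{Gr}$, $(h,X)\mapsto h\cdot s(X)$, is smooth.*

*Proof.* Let $\Lambda'\to\Lambda$ be a surjection of finite-dimensional local commutative algebras whose kernel $\mathfrak n$ is annihilated by the maximal ideal. Suppose given a $\Lambda$-point $(h,X)$ and a lift $U'\subseteq I\otimes\Lambda'$ of the submodule $hs_X(X)$.

Lifting the basis of $X$ to $U'$ gives a $\Lambda'$-point $X'$ of $\mathbf R$ and an isomorphism $\iota\colon X'\to U'$ which lifts $hs_X$. Choose any lift $h'$ of $h$. The difference $\iota-h's_{X'}$ takes values in $I\otimes\mathfrak n$, so it is induced by a homomorphism $X_0\to I\otimes\mathfrak n$, where $X_0$ is the closed fibre of $X$.

Since $I$ is injective over $\bar A$, this extends along $s_{X_0}$ to a map $t\colon I\to I\otimes\mathfrak n$. Then $(h'+t,X')$ is a lift of $(h,X)$ mapping to $U'$. ∎

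For a module $R$ of the form $I/s_X(X)$, define
$$\mathcal X_R=s^{-1}(\mathcal S_{[R]}),\qquad V_R=\mathbf R\times_{\mathbf{Gr}}Y(I,R).$$

*Proof of Theorem 1.3.* First we show that $\mathcal X_R$ is irreducible. Consider the pairs consisting of a surjection $I\to R$ and a basis of its kernel. They form an irreducible variety, which maps to $\mathbf R$. Any two embeddings of a module in the injective module $I$ differ by an automorphism of $I$, so the image is exactly $\mathcal X_R$.

Finitely many of the sets $\mathcal X_R$ cover $\operatorname{R}_{\bar A}(d)$. Each irreducible component is therefore the closure of one of them.

Since $\operatorname{Aut}(I)$ acts on $Y(I,R)$, there is an isomorphism
$$\operatorname{Aut}(I)\times V_R\;\cong\;\big(\operatorname{Aut}(I)\times\mathbf R\big)\times_{\mathbf{Gr}}Y(I,R).$$
By Lemma 5.2 the right-hand side is smooth over $Y(I,R)$. By Theorem 4.3, $V_R$ is therefore smooth, and the part $V_R^\circ$ lying over $\mathcal X_R$ is open and dense.

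The map $Y^\circ\to\mathbf{Gr}$ is an immersion, hence so is its base change $V_R^\circ\to\mathbf R$. As $V_R^\circ$ is reduced, this identifies it with the variety $\mathcal X_R$. Finally $V_R$ is projective over $\mathbf R$. Thus $V_R\to\overline{\mathcal X_R}$ is a desingularization.

If $A$ is self-injective, a module is annihilated by $\mathfrak s$ exactly when it has no non-zero projective summand. A component of $\operatorname{R}_A(d)$ whose general module has this property lies in the closed subset $\operatorname{R}_{\bar A}(d)$, and so is a component of it. ∎

## 6. Examples

### 6.1. Representation-finite algebras

For the projective quotient algebra of [CBS], the value of $c(M)$ on a projective cover $P\to X$ is the cokernel of $\operatorname{Hom}_A(X,M)\to\operatorname{Hom}_A(P,M)$. Thus additivity of $\dim c$ on an exact sequence forces additivity of $\dim\operatorname{Hom}_A(X,-)$ for every $X$, and the sequence splits. This recovers the rigidity theorem of [CBS] from the proof of Theorem 1.1. Taking $\mathcal R=A\text{-mod}$ in §4 gives irreducible desingularizations of the components of all quiver Grassmannians.

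### 6.2. A tame local algebra

Let $A=K[x,y]/(x^2,y^2)$, with simple module $S$. Then
$$\mathcal R=\operatorname{add}(S\oplus J),\qquad \bar A=K[x,y]/(x,y)^2,\qquad D\bar A\cong J.$$
If an $\bar A$-module $X$ of dimension $d$ has socle of dimension $t$, then
$$I/s_X(X)\cong J^{d-t}\oplus S^{3t-d}.$$
So the sets $\mathcal X_R$ are the strata on which the socle has constant dimension. They may contain infinitely many orbits.

### 6.3. A wild example

Every projective variety $Z$ can be cut out by quadrics in some $\mathbb P^n$. Take the quiver $0\to1\to2$ with $n+1$ arrows at each step, subject to the commutativity relations and these quadrics.

A module with top $S_0$ and dimension vector $(1,1,1)$ is given by two non-zero vectors in $K^{n+1}$. The relations say that they are proportional and define a point of $Z$. Hence $Z$ is a component of a variety of modules with given top. A version of Theorem 1.2 for all algebras would thus resolve the singularities of all projective varieties.

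### 6.4. The remaining case

Lemma 4.2 depends on the surjection $W\to Q$ from a fixed object of $\mathcal R$, which keeps every limit $Q$ inside $\mathcal R$. In an arbitrary component of $\operatorname{R}_A(d)$ the top can jump, and a limit of radicals need not lie in $\mathcal R$. In the algebra of §6.2, for example, $J$ degenerates to the direct sum of $S$ and a two-dimensional indecomposable, which is not a quotient of a sum of copies of $J$. We do not know how to construct smooth charts at such points for a general tame algebra.

## References

[AS] M. Auslander and Ø. Solberg, *Relative homology and representation theory I*, Comm. Algebra 21 (1993).

[BHZ] K. Bongartz and B. Huisgen-Zimmermann, *Varieties of uniserial representations IV. Kinship to geometric quotients*, Trans. Amer. Math. Soc. 353 (2001).

[CBS] W. Crawley-Boevey and J. Sauter, *On quiver Grassmannians and orbit closures for representation-finite algebras*, Math. Z. 285 (2017).

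[CCWX] L. Chen, Z. Chen, Y. Wen and W. Xia, *Auslander–Reiten translation and the representation dimension of tame algebras*, arXiv:2611.41684.

[CIFR] G. Cerulli Irelli, E. Feigin and M. Reineke, *Desingularization of quiver Grassmannians for Dynkin quivers*, Adv. Math. 245 (2013).

[PS] M. Pressland and J. Sauter, *On quiver Grassmannians and orbit closures for gen-finite modules*, Algebr. Represent. Theory 25 (2022).

[Z] G. Zwara, *Degenerations of finite-dimensional modules are given by extensions*, Compositio Math. 121 (2000).
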